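\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The symplectic ratios conjecture with restricted support]{The symplectic ratios conjecture and $n$-level densities with support up to three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mason and Snaith computed the $n$-level densities of $USp(2N)$ for Fourier support in $\sum|u_j|<3$, where two-swap terms first appear, and asked for a matching theorem about $L$-functions. We prove one under GRH for the Asai $L$-functions of Hilbert modular forms of weight $(k_1,k_2)$, $k_1>k_2$, as the real quadratic field varies. The admissible support is $3-5/(k_2-1)$. In this range we prove the Ratios Conjecture itself, for any number of numerators and denominators, with all lower order terms and a power saving. We also obtain the fifth moment. No off-diagonal main term is evaluated. Instead we show, for any symplectic family and any support, that the functional equation forces all the swap terms once a suitable upper bound is known.
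\end{abstract}

\maketitle

\section{Introduction}

Katz and Sarnak \cite{KS} conjectured that the zeros near the central point in a family of $L$-functions behave like the eigenvalues near 1 of a large random matrix from a classical compact group. The Ratios Conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ} refines this. It expresses the average of a ratio of $L$-functions as a sum over subsets of the numerators, to which the functional equation is applied. A subset of size $j$ gives a \emph{$j$-swap term}. Such a term affects the $n$-level density only when the Fourier transform of the test function has support beyond $\sum|u_i|=j$.

The standard symplectic family is that of quadratic Dirichlet $L$-functions. \"Ozl\"uk and Snyder \cite{OS} found its one-level density for support 2 under the Generalised Riemann Hypothesis (GRH). Rubinstein \cite{Rub} obtained all the $n$-level densities for support 1, and Gao \cite{Gao} extended the calculation to support 2 under GRH. Gao's answer was matched with random matrix theory for $n\le7$ by Levinson and Miller \cite{LM}, and for all $n$ by Entin, Roditty-Gershon and Rudnick \cite{ERR}. Mason and Snaith \cite{MS} simplified this comparison. They also worked out the random matrix answer for support 3, as a target for number theory.

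There has since been progress for other families. For newforms averaged over the level, and under GRH, Baluyot, Chandee and Li \cite{BCL} reached support 4 for the one-level density. Chandee, Lee and Li \cite{CLL} treated all centred moments in that range, and extracted the leading order of the two-swap terms of the full orthogonal group. Chandee, Li and Milinovich \cite{CLM} separated the even and odd forms in the one-level density for support 3. (For odd forms this density is the symplectic one, apart from the central zero.) Over $\mathbb F_q(t)$ with $q$ large, homological stability gives large support \cite{BDPW,MPPR,Wang}.

Here we reach the range of Mason and Snaith, for all $n$ and with all lower order terms, in a symplectic family of degree four over $\Q$. The quadratic Dirichlet family itself remains open beyond support 2. There are two difficulties to overcome.

The first is to find the swap terms. They are usually extracted from the off-diagonal part of a trace formula and then matched with the prediction. We avoid both steps by inserting the factor
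\[
\Delta(s^2)=\prod_{i<j}(s_i^2-s_j^2)
\]
into an approximate functional equation in several variables. This factor is even in each variable, so it respects the functional equation. It is also antisymmetric, so it suppresses the poles that produce off-diagonal main terms. The device is an analogue of passing to irreducible characters of $USp(2N)$, as in \cite{BG,Saw,BDPW}. Weights that vanish at unwanted poles are used in \cite{CIS}, swap terms are obtained from functional equations in \cite{Cech}, and Vandermonde integrals occur in the heuristic of \cite{BC}.

The second difficulty is to bound the off-diagonal part. We show that averaging over the discriminant turns Kloosterman sums over real quadratic fields into Kloosterman sums over $\Q$. As in \cite{BCL}, the Kuznetsov formula and GRH then finish the argument. For a fixed field, related identities occur in \cite{Zag,Her}, and moments of Asai $L$-functions in the weight aspect are studied in \cite{Luo,LQ}.

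We now describe the family. Fix even integers $k_1>k_2\ge8$. For positive $D\equiv5\pmod 8$ let $\cO=\Z[(1+\sqrt D)/2]$. Write $c'$ for the conjugate of $c$, and put $\iota(c)=(c-c')/\sqrt D$. Let $\ell$ be a product of distinct primes, each dividing $D$ exactly once. Put $\mathfrak l=(\ell,\sqrt D)$ and
\[
W_\ell=\left\{\begin{pmatrix}\alpha&\beta/\sqrt D\\ c\sqrt D&\delta\end{pmatrix}:\ \alpha,\beta,c,\delta\in\mathfrak l,\ \alpha\delta-\beta c=\ell\right\}.
\]
Then $W_1$ is a Hilbert modular group. Each $W_\ell$ is a coset of it, and acts on cusp forms as a unitary involution.

Let $\mathcal B_D$ be an orthonormal basis of the cusp forms of weight $(k_1,k_2)$ for $W_1$. We choose it so that each member generates an irreducible automorphic representation of the group of matrices in $GL_2(\Q(\sqrt D))$ with rational determinant. Such a representation lies in the restriction of a cuspidal representation of $GL_2$ \cite{LL}. We write
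\[
f(z)=C_D\sum_{\mu\in\cO,\ \mu\gg0}a_f(\mu)\,\mu^{(k_1-1)/2}\mu'^{(k_2-1)/2}e(\mu z_1+\mu'z_2),
\]
where $C_D$ is the constant that makes Theorem \ref{petersson} hold.

For square-free $D$ and $n\in\mathbb N$ we have $a_f(n)=a_f(1)\lambda_f(n)$ and $f|W_\ell=\eta_f(\ell)f$. Here $\lambda_f$ and $\eta_f=\pm1$ are real and multiplicative. The Asai $L$-function \cite{Asai} is
\[
L(s,f)=\zeta(2s)\sum_{n\ge1}\lambda_f(n)n^{-s}.
\]
Its local roots at $p$ are
\begin{equation}\label{roots}
\alpha^{\pm1}\beta^{\pm1}\ \ (p\text{ split}),\qquad
\alpha^{\pm1},1,-1\ \ (p\text{ inert}),\qquad
\eta\alpha^{\pm2},\eta\ \ (p\mid D).
\end{equation}
Here $\eta=\eta_f(p)$, and $|\alpha|=|\beta|=1$ by \cite{Bla}.

By \cite{Kri,Ram}, $L(s,f)$ is automorphic on $GL(4)$ with the expected local factors. It is entire, because for $k_1\ne k_2$ its archimedean parameter has no one-dimensional summand. It satisfies
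\begin{equation}\label{fe}
L(\tfrac12+s,f)=\cX_D(s)L(\tfrac12-s,f),\qquad
\cX_D(s)=D^{-s}\frac{\gamma(\frac12-s)}{\gamma(\frac12+s)},
\end{equation}
with $\gamma(s)=(2\pi)^{-2s}\Gamma(s+\frac{k_1+k_2}2-1)\Gamma(s+\frac{k_1-k_2}2)$. The sign is $+1$ because the local root numbers multiply to $i^{2k_1}\eta_f(D)$, and $W_D$ contains the scalar $\sqrt D$.

If $D=D_0e^2$ with $D_0$ square-free, the Hecke relations still hold at the primes not dividing $e$. The Asai $L$-function is then entire and has conductor $D^{O(1)}$.

Our starting point is the Petersson formula (see \cite[\S2.3]{LQ} for the case $\ell=1$). Its usual proof, by unfolding a Poincar\'e series, applies without change to $W_\ell$ and to non-maximal orders.

\begin{theorem}[Petersson formula]\label{petersson}
For $\ell<D$ and positive integers $n_1,n_2$,
\[
\sum_{f\in\mathcal B_D}\overline{a_f(n_1)}\,a_{f|W_\ell}(n_2)
=\mathbf 1_{\ell=1}\mathbf 1_{n_1=n_2}+\cK_D^\ell(n_1,n_2).
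\]
Here, with $N=\ell n_1n_2$,
\[
\cK_D^\ell=\frac{4\pi^2i^{k_1+k_2}}{\sqrt D}\sum_{0\ne c\in\mathfrak l/\pm1}\frac{\ell\,S(c)}{|cc'|}
J_{k_1-1}\Big(\frac{4\pi\sqrt N}{|c|\sqrt D}\Big)J_{k_2-1}\Big(\frac{4\pi\sqrt N}{|c'|\sqrt D}\Big)
\]
and
\[
S(c)=\sum_{\substack{\alpha,\delta\in\mathfrak l/c\cO\\ \alpha\delta\equiv\ell\ (c\mathfrak l)}}
e\Big(\iota\Big(\frac{n_1\alpha+n_2\delta}c\Big)\Big).
\]
\end{theorem}

We have $\ell|S(c)|\le|cc'|$, and there are $O(C+C^2/\sqrt D)$ values of $c$ with $|c|,|c'|\le C$. Hence
\begin{equation}\label{trivial}
\sum_{f\in\mathcal B_D}|a_f(n)|^2=1+O(n/D+n^2/D^2).
\end{equation}

\section{Results}

Fix a non-zero function $\Psi\ge0$ in $C_c^\infty(0,\infty)$. We write $\langle\cdot\rangle$ for the average over square-free $D\equiv5\pmod8$ and $f\in\mathcal B_D$ with weight $\Psi(D/X)|a_f(1)|^2$. The total weight is $\asymp X$ by \eqref{trivial}. Put
\[
\cL=\log X,\qquad \sigma_k=3-\frac5{k_2-1}.
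\]
By GRH we mean the Riemann Hypothesis for Dirichlet $L$-functions, for $GL(2)$ cusp forms over $\Q$, and for Asai $L$-functions. The letter $\eps$ denotes an arbitrarily small positive number and $\delta$ some fixed positive number. Both may change from line to line.

Consider the ratio
\[
\cQ_f(s,w)=\frac{\prod_{i=1}^rL(\frac12+s_i,f)}{\prod_{j=1}^{r'}L(\frac12+w_j,f)}.
\]
In \eqref{roots}, let $\alpha$ and $\beta$ be eigenvalues of independent Haar matrices in $SU(2)$, and let $\eta$ be an independent fair sign. Let $Y_D(s,w)$ be the product over $p$ of the expected values of the Euler factors of $\cQ_f$. The expected value of $\lambda(p^a)\lambda(p^b)$ is $\mathbf 1_{a=b}$, so
\begin{equation}\label{Y}
Y_D(s,w)=A_D(s,w)\frac{\prod_{i\le j}\zeta(1+s_i+s_j)\prod_{i<j}\zeta(1+w_i+w_j)}{\prod_{i,j}\zeta(1+s_i+w_j)}.
\end{equation}
The Euler product $A_D$ is symmetric in the $s_i$. It is holomorphic and uniformly bounded when all real parts exceed $-1/10$, and $A_D(0,0)=1$ if $r=r'$. The Ratios Conjecture predicts that $\cQ_f$ has the same average as
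\begin{equation}\label{R}
\cR_D(s,w)=\sum_{J\subseteq\{1,\dots,r\}}Y_D(s^J,w)\prod_{i\in J}\cX_D(s_i),
\end{equation}
where $s^J$ is $s$ with $s_i$ replaced by $-s_i$ for $i\in J$.

For $V\in C_c^\infty(\mathbb R^r\times\mathbb R^{r'})$ put $\tilde V(s,w)=\iint V(x,y)e^{s\cdot x+w\cdot y}dx\,dy$ and
\begin{equation}\label{bracket}
[\cQ,V]=\Big(\frac{\cL}{2\pi i}\Big)^{r+r'}\int_{(1/\cL)^{r+r'}}\cQ(s,w)\,\tilde V(\cL s,\cL w)\,ds\,dw .
\end{equation}
Thus $[\cQ_f,V]$ is the Dirichlet series of $\cQ_f$ at the central point, with weight $V(x,y)$ on the term whose summation variables are $X^{x_i}$ and $X^{y_j}$. The \emph{length} of $V$ is the maximum of $\sum x_i+\sum y_j$ on its support. We call $V$ \emph{$\kappa$-short} if every $x_i\le\kappa$ on its support.

\begin{theorem}\label{ratios}
Assume GRH. For all $r,r'\ge0$ and all $V$ of length less than $\sigma_k$,
\[
\langle[\cQ_f,V]\rangle=\langle[\cR_D,V]\rangle+O(X^{-\delta}).
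\]
\end{theorem}

The products of prime sums that arise from the explicit formula are of this form; see \eqref{PV}. So the theorem gives all the lower order terms of the $n$-level densities. At leading order it gives the following.

\begin{theorem}\label{density}
Assume GRH. Let $\phi_1,\dots,\phi_n$ be even Schwartz functions with $\prod\hat\phi_i(u_i)$ supported in $\sum|u_i|<\sigma_k$. Then
\[
\lim_{X\to\infty}\Big\langle\prod_{i=1}^n\sum_{\gamma_f}\phi_i\Big(\frac{\gamma_f\log X}{2\pi}\Big)\Big\rangle
=\lim_{N\to\infty}\int_{USp(2N)}\prod_{i=1}^n\sum_\theta\phi_i\Big(\frac{N\theta}\pi\Big)\,d\mu_{\rm Haar}.
\]
Here $\frac12+i\gamma_f$ runs over the non-trivial zeros of $L(s,f)$, and $\theta$ over the eigenangles and their translates by $2\pi\Z$. The weighted proportion of forms with $L(\frac12,f)\ne0$ is at least $1-(2\sigma_k)^{-2}-o(1)$.
\end{theorem}

Note that $\sigma_k>2$. Any test function with support in $\sum|u_i|<3$ is covered once $k_2$ is large enough. The right hand side is written out in \cite[Theorem 6.1]{MS}, where the two pairs $(I_1,I_1^c)$ and $(I_2,I_2^c)$ should be taken as unordered.

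We also obtain the moment conjecture of \cite{CFKRS} up to the fifth moment.

\begin{theorem}\label{moments}
Assume GRH and $k_2\ge12$. For $r\le5$ and $r'=0$,
\[
\langle L(\tfrac12,f)^r\rangle=\langle\cR_D(0,\dots,0)\rangle+O(X^{-\delta}).
\]
\end{theorem}

The comparison with the conjecture rests on a general statement with no restriction on the support. For $I\subseteq\{1,\dots,r\}$ put
\[
G_{D,I}(s)=\Delta(s^2)\prod_{i\in I}X^{-s_i}\cX_D(-s_i).
\]
For $\Re s_i\ge0$ this is holomorphic and of polynomial growth in vertical strips, uniformly for $D\asymp X$.

\begin{theorem}\label{general}
Consider any weighted family of entire $L$-functions satisfying \eqref{fe}, with $D\asymp X$ and a fixed gamma factor that has no pole in $\Re s>0$. Assume the Riemann Hypothesis for these functions and for $\zeta$. Let $Y_D$ be as in \eqref{Y}, and let $\sigma>0$ and $\kappa>\frac12$. Suppose that
\begin{equation}\label{H}
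\langle[G_{D,I}\,(\cQ_f-Y_D),U]\rangle\ll X^{-\delta}
\end{equation}
for every $I$ and every $\kappa$-short $U$ of length less than $\sigma$. Then
\[
\langle[\cQ_f,V]\rangle=\langle[\cR_D,V]\rangle+O(X^{-\delta})
\]
for every $V$ of length less than $\sigma$. If $r'=0$ and $r<2\sigma$, this holds for every $V$.
\end{theorem}

Hypothesis \eqref{H} involves only the diagonal term $Y_D$. We verify it with four key lemmas. The first is the reason for the factor $\Delta(s^2)$.

\begin{lemma}\label{polar}
Let $L(s)$ be an automorphic $L$-function of bounded degree and analytic conductor $X^{O(1)}$ that satisfies the Riemann Hypothesis. Suppose it has at most $j$ poles, counted with multiplicity, all on $\Re s=1$. Let $M(s,w)$ be holomorphic and $\ll X^\eps(1+|s|+|w|)^{O(1)}$ when all real parts lie in $[\eps,1]$. If $U$ is $\kappa$-short, then, with contours on real part $\frac12+\eps$,
\[
\Big[\Delta(s^2)M(s,w)\frac{\prod_iL(\frac12+s_i)}{\prod_iL(\frac12+w_i)},\,U\Big]\ll X^{j\kappa/2+\eps}.
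\]
\end{lemma}

The second is a form of the Kuznetsov formula. We write $\lambda_\pi(n)$ for the Dirichlet coefficients of $L(s,\pi)$. Our automorphic representations are isobaric sums of unitary cuspidal ones and have analytic conductor $X^{O(1)}$.

\begin{lemma}\label{kuz}
Let $(q_1,q_2)=1$ and let $\chi_i$ be a character modulo $q_i$. Let $\phi(x)=e^{\pm ix}\phi_0(x)$, where $\phi_0$ is supported on $x\asymp Y$ and
\[
x^j\phi_0^{(j)}(x)\ll_jX^{j\eps}\min(Y^{1/2},Y^{-1/2}).
\]
Suppose that $q_i,u_i,n_i,Y^{\pm1}\le X^{O(1)}$ and $(n_1n_2,q_1q_2u_1u_2)=1$. Then for every $A$,
\begin{multline*}
\sum_{\substack{C\ge1\\(C,q_1)=1}}\frac{\chi_1(C)}{q_2C\sqrt{q_1}}\,
\phi\Big(\frac{4\pi\sqrt{u_1u_2n_1n_2}}{q_2C\sqrt{q_1}}\Big)
\sideset{}{^*}\sum_{d\ (q_2C)}\chi_2(d)\,e\Big(\frac{\bar q_1u_1n_1d+u_2n_2\bar d}{q_2C}\Big)\\
=\int\lambda_\pi(n_1)\lambda_{\pi'}(n_2)\,d\nu(\pi,\pi')+O(X^{-A}).
\end{multline*}
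Here $\nu$ is a complex measure on pairs of automorphic representations of $GL(2)$. It is independent of $n_1,n_2$ and has total variation $\|\nu\|\ll(u_1u_2)^{1/6}X^\eps$.
\end{lemma}

For the last two lemmas, let $q$ be 8 times the square of an odd square-free number. Let $\Omega$ be the set of integers $D\equiv5\pmod8$ that satisfy, at each odd $p\mid q$, a prescribed one of the conditions
\[
\Big(\frac Dp\Big)=1,\qquad\Big(\frac Dp\Big)=-1,\qquad p\,\|\,D,\qquad p^2\mid D .
\]
Let $\ell$ be a product of distinct primes at which $p\,\|\,D$ is prescribed. Write
\[
c=\tfrac12(a+b\sqrt D),\qquad m=cc',\qquad\text{so that}\qquad b^2D=a^2-4m .
\]
The factorisation $e(x)=\prod_p\psi_p(x)$ into $p$-adic characters gives $S(c)=\prod_pS_p$. The sum $S_p$ is taken over $\cO_p=\cO\otimes\Z_p$ and makes sense for $p$-adic parameters.

For fixed $b\ge1$ and $m\ne0$ put $\bar S_p=\int S_p\,da$. The integral is over those $a\in\Z_p$ for which $D$ lies in the $p$-adic closure $\Omega_p$ of $\Omega$. Let $v$ be the $p$-adic valuation and $x^\circ=xp^{-v(x)}$. Put $\beta=v(b)$ and $\mu=v(m)$. Put $\tau=2$ if $p\mid q$ and $\tau=1$ otherwise, and let
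\[
K_p(\chi)=\sideset{}{^*}\sum_{u\ (p^{\mu-\beta})}\chi(u)\,\psi_p\Big(\frac{b(n_1u+\ell n_2\bar u)}m\Big).
\]

\begin{lemma}\label{local}
For fixed $b$ and $m$, the function $S(c)\mathbf 1_{D\in\Omega}$ of $a$ has a period of size $q^{O(1)}b^2$. Its mean value is $\prod_p\bar S_p$, where the factors are as follows.

\textup{(i)} If $p\nmid qb$, then $\bar S_p=K_p(1)$.

\textup{(ii)} If $p\mid qb$ and $\mu\ge2\beta+\tau$, then
\[
\bar S_p=\sum_{\chi\ (p),\ \chi^2=1}c_\chi\,\chi(n_2^\circ)K_p(\chi),\qquad|c_\chi|\le1 .
\]
The $c_\chi$ depend only on $b,\ell,\Omega$ and $v(n_2)$, and they vanish if $p\mid2\ell$.

\textup{(iii)} If $p\mid qb$ and $\mu<2\beta+\tau$, there is a $\rho\ge1$ such that
\[
p^{2\beta-\mu}\bar S_p=\sum_{\chi,\chi'\ (p^\rho)}c_{\chi,\chi'}\,\chi(n_1^\circ n_2^\circ)\chi'(m^\circ).
\]
Here $\rho$ and the coefficients are independent of $n_1^\circ,n_2^\circ,m^\circ$. The integer $\omega=\rho+v(n_1n_2)+2\beta-2\mu$ is non-negative, and
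\[
p^{\rho/2+\omega/6}\sum|c_{\chi,\chi'}|\ll p^{v(n_1n_2)/2}\times
\begin{cases}
p,&p\nmid q,\ \beta=1,\\
p^{3\beta/2},&p\nmid q,\ \beta\ge2,\\
p^{3\beta/2+O(1)},&p\mid q.
\end{cases}
\]
\end{lemma}

Let $h\le X^{O(1)}$ and $h_1,h_2\mid h^\infty$, and let $\pi,\pi'$ be automorphic representations of $GL(j)$ unramified outside $h$. Define
\[
\xi(h_1n_1,h_2n_2)=(h_1h_2)^{1/2}\lambda_\pi(n_1)\lambda_{\pi'}(n_2)\qquad\text{for }(n_1n_2,h)=1,
\]
and $\xi=0$ elsewhere. We call $\xi$ an \emph{elementary sequence} on $GL(j)$.

\begin{lemma}\label{recip}
Let $\sigma<\sigma_k$, and let $q\le X^\eta$ with $\eta>0$ small in terms of $\sigma$. Allow $\Psi$ to be complex, with fixed support and $\Psi^{(j)}\ll_jX^{j\eps}$. There are complex measures $\nu_j$ on the elementary sequences on $GL(j)$, for $j=1,2$, such that whenever $\ell n_1n_2\le X^\sigma$,
\[
\frac1X\sum_{D\in\Omega}\Psi\Big(\frac DX\Big)\cK_D^\ell(n_1,n_2)
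=\sum_{j=1}^2\int\xi(n_1,n_2)\,d\nu_j(\xi)+O(X^{-3/2}).
\]
They satisfy
\[
\|\nu_1\|\ll q^{O(1)}X^{-1/2+\eps},\qquad\|\nu_2\|\ll q^{O(1)}X^{\sigma/2-2+\eps}.
\]
\end{lemma}

\section{Proof of key lemmas}

\begin{proof}[Proof of Lemma \ref{polar}]
By the decay of $\tilde U$ we may truncate all integrals at height $X^\eps$ and ignore horizontal segments. Let $P$ be the monic polynomial whose roots are the poles of $L(\frac12+s)$ of height at most $2X^\eps$. Its degree $d$ is at most $j$.

The Vandermonde determinant $\prod_{i<l}(s_i-s_l)$ divides $\Delta(s^2)$. Up to sign, it can be formed from the first $r$ of the polynomials
\[
1,\ s,\ \dots,\ s^{d-1},\ P(s),\ sP(s),\ \dots
\]
in place of the powers of $s$. Each term of its expansion then contains $P(s_i)$ for all but at most $j$ of the indices $i$. Move those $s_i$, and all the $w_i$, to real part $\eps$. No pole is crossed. On the new contours the Riemann Hypothesis bounds each $L$-function and each reciprocal by $X^\eps$. At most $j$ variables remain on real part $\frac12+\eps$, so $\tilde U$ contributes $X^{j\kappa/2+\eps}$.
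\end{proof}

\begin{proof}[Proof of Lemma \ref{kuz}]
Up to a constant of modulus 1, $\chi_1(C)$ times the inner sum is a Kloosterman sum for $\Gamma_0(Q)$, $Q=q_1q_2$, with a nebentypus. It belongs to the cusps $\infty$ and $1/q_2$, with an Atkin--Lehner scaling matrix, and has modulus $q_2C\sqrt{q_1}$ \cite{KY}.

We apply the Kuznetsov formula of weight 0 or 1 \cite[\S4.1]{Dra}. It expresses our sum as a sum and integral of
\[
\overline{\rho_\infty(u_1n_1)}\,\rho_{1/q_2}(u_2n_2)\int_0^\infty B_t(x)\phi(x)\frac{dx}x
\]
over holomorphic, Maass and Eisenstein forms with spectral parameter $t$. Here $\rho$ denotes the normalised Fourier coefficients. The kernel $B_t$ is a multiple of $J_{k-1}$ in weight $k$, and otherwise a normalised combination of $J_{\pm2it}$.

Use the orthonormal Hecke bases built from newforms \cite{Hum,SY,You}. Then $\rho(u_in_i)$ equals $\rho(u_i)$ times a Hecke eigenvalue at $n_i$, twisted by a character at the second cusp. A basis vector that comes from a newform of level $Q_0\mid Q$ satisfies
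\[
|\rho(u)|^2\ll X^\eps(u,Q/Q_0)\,u^{1/3}/Q,
\]
by those constructions and the bound $\lambda_\pi(n)\ll n^{7/64+\eps}$ of Kim and Sarnak \cite{Kim}. There are $O(X^\eps Q_0T^2)$ such vectors with $|t|\le T$, where $T\ge1$ and the continuous spectrum is counted by its measure. So at either cusp $|\rho(u)|^2$ has total mass $O(X^\eps T^2u^{1/3})$ on $|t|\le T$.

The operator $(x\,d/dx)^2+x^2$ is symmetric for $dx/x$ and has eigenvalue $\nu^2$ on $J_\nu$. Applied to $e^{\pm ix}\phi_0$, it gives $O(X^\eps(1+Y))$ times a function of the same kind, because the terms in $x^2$ cancel. Repeated application shows that the range $|t|>T=X^\eps(1+Y)^{1/2}$ is negligible.

For $|t|\le T$ and $x\asymp Y$ the standard Bessel estimates give $B_t(x)\ll X^\eps x^{-1/2}$. This includes exceptional $t$, since $|\Im t|\le\frac14$. By the Cauchy--Schwarz inequality,
\[
\|\nu\|\ll X^\eps(u_1u_2)^{1/6}(1+Y)Y^{-1/2}\min(Y^{1/2},Y^{-1/2})\ll X^\eps(u_1u_2)^{1/6}.\qedhere
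\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
We begin with two facts that also hold when $b=0$. First, for $\theta\in\Z_p^\times$ the sum $S_p$ is unchanged by each of the substitutions
\begin{equation}\label{sym}
\begin{aligned}
(n_1,n_2)&\to(\theta n_1,\theta^{-1}n_2),\\
(n_1,n_2,a,b)&\to(\theta n_1,\theta n_2,\theta a,\theta b),\\
(n_1,n_2,b,D)&\to(\theta n_1,\theta n_2,\theta^{-1}b,\theta^2D).
\end{aligned}
\end{equation}
The last of these preserves $\Omega_p$.

Second, let $c=p^gc_1$ with $c_1\in\cO_p$ and $v(c_1c_1')\le1$, and put $j=\min(g,v(n_1),v(n_2))$. Then
\begin{equation}\label{weil}
S_p\ll p^{g+j}\quad\text{if $p\nmid q$ and $c_1$ is a unit},\qquad S_p\ll p^{g+j+O(1)}\quad\text{always}.
\end{equation}
To see this, cancel $p^j$ and reduce the modulus, which gives a factor of at most $p^{2j}$. The pairing $\iota(xy)$ on $\cO_p$ is perfect, and for odd $p$ a unit has at most four square roots in any quotient of $\cO_p$. So the usual stationary phase argument \cite[\S12.3]{IK} bounds the remaining sum by $O(p^{g-j})$ when $g-j\ge2$. When $g-j=1$ we use Weil's bound, or, if $p\mid D$, sum first over the nilpotent coordinate. In the remaining cases of \eqref{weil} the stationary phase argument loses a bounded power of $p$. For $p\mid\ell$ one first divides $\alpha,\delta,c$ by $\sqrt D$.

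Now let $p\nmid2\ell$ and $\mu\ge2\beta$. Then $c=p^\beta c_1$, where $c_1=\frac12(a_1+b_1\sqrt D)$ has norm $m_1=mp^{-2\beta}$ and $b_1$ is a unit. Hence $\cO_p=\Z_p[c_1]$. The residues modulo $c$ are $u+xc_1$, with $u$ modulo $p^{\mu-\beta}$ and $x$ modulo $p^\beta$, and
\begin{equation}\label{phase}
\iota\big((u+xc_1)/c\big)=-bu/m .
\end{equation}
Taking $\beta=0$ proves (i).

In case (ii) there is no admissible $a$ if $p\mid2\ell$, since $\mu\le2\beta+1$ at an inert or ramified prime. Otherwise $p\mid m_1$. The invertible residues are then $u(1+yc_1)$, with $y$ modulo $p^\beta$ and with $u$ and $1+a_1y$ units. (Take $y=0$ if $\beta=0$.) The first coordinate of the inverse is
\[
\bar u\Big(1-\frac{m_1y^2}{1+a_1y+m_1y^2}\Big).
\]
For each $y$, replace $a_1$ by $a_1-m_1y$. By the choice of $\tau$, the condition $D\in\Omega_p$ reads $(a_1/b_1)^2\in\Omega_p$ both before and after this change. Thus
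\[
\bar S_p=\sideset{}{^*}\sum_u\psi_p\Big(\frac{-b(n_1u+\ell n_2\bar u)}m\Big)\Phi(b_1\ell n_2\bar u),
\]
where
\[
\Phi(z)=p^{-\beta}\sum_y\int\psi_p\Big(\frac{zy^2}{p^\beta(1+a_1y)}\Big)da_1 .
\]
The function $\Phi$ is independent of $m$ and bounded by 1. The substitution $(y,a_1)\to(\theta y,a_1/\theta)$ shows that $\Phi(\theta^2z)=\Phi(z)$. This proves (ii).

In case (iii) put $g=\lfloor\mu/2\rfloor\le\beta$ and $\nu=v(n_1n_2)$, so that $\nu\ge2j$. Suppose first that $p\nmid q$. Then $\bar S_p=0$ unless $\mu=2g$, and in that case $c=p^gc_1$ with $c_1$ a unit. The solutions of $a^2\equiv4m\pmod{p^{2\beta}}$ have measure $O(p^{g-2\beta})$. So \eqref{weil} gives
\begin{equation}\label{sup}
p^{2\beta-\mu}\bar S_p\ll p^j .
\end{equation}

Fix all valuations. By \eqref{sym}, $\bar S_p$ depends only on $n_1^\circ n_2^\circ/(m^\circ)^2$ and on the square class of $m^\circ$. It depends on the first of these only modulo $p^{g-j}$. So $O(p^{g-j})$ pairs of characters occur, and Parseval's identity gives $\sum|c_{\chi,\chi'}|\ll p^{(g+j)/2}$. Take
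\[
\rho=\max(1,\ g-j,\ 4g-2\beta-\nu).
\]
According to which term is largest, the exponent $\frac{g+j}2+\frac\rho2+\frac\omega6$ equals
\[
\frac23+\frac\beta3-\frac g6+\frac j2+\frac\nu6,\qquad
\frac g2+\frac\beta3+\frac{\nu-j}6,\qquad\text{or}\qquad
\frac{5g}2-\beta+\frac{j-\nu}2 .
\]
The first two are at most $\beta+\nu/2$, and the third is at most $3\beta/2$. If $\beta=1$, then $\rho=1$ unless $g=1$ and $\nu=0$. It remains to improve \eqref{sup} in that one case.

There \eqref{phase} applies, and $m_1$ is a unit. Work modulo $p$. Let $u'$ be the first coordinate of $(u+xc_1)^{-1}$, and let $\mathcal N=u^2+a_1ux+m_1x^2$, so that $u'=(u+a_1x)/\mathcal N$. We count how often each pair $(u,u')$ occurs as $x$ and $a_1$ vary.
\begin{itemize}
\item If $x=0$, each pair with $uu'=1$ occurs $p$ times.
\item If $ux\ne0$, then $uu'=1-m_1x^2/\mathcal N$, and $\mathcal N$ takes each non-zero value once as $a_1$ varies. So each pair with $u\neq0$ and $uu'\ne1$ occurs $p-1$ times.
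\item If $u=0$, then $u'=a_1/(m_1x)$ takes each value $p-1$ times.
\end{itemize}
The multiplicity is therefore $p-1+\mathbf 1_{uu'=1}$. Since $p\nmid n_1$, the constant $p-1$ contributes nothing, and $p^2\bar S_p$ is an ordinary Kloosterman sum modulo $p$. This improves \eqref{sup} by at least a factor $p$, which is enough.

If $p\mid q$, the general argument applies with $\rho$ increased by $O(1)$ and a loss of $p^{O(1)}$.

Finally we check the period. Adding $b^2t$ to $a$ adds $2at+b^2t^2$ to $D$. In case (i), $S_p$ is independent of $a$. In case (ii) it depends on $a/p^\beta$ modulo $p^\beta$. In case (iii) it depends on $a/p^g$ and $D$ modulo $p^g$, or modulo $p^{g+O(1)}$ if $p\mid q$. So a bounded power of $q$ times $b^2$ is a period.
\end{proof}

\begin{proof}[Proof of Lemma \ref{recip}]
Since $\sigma<\sigma_k$, we can fix $\delta_0>0$ so that $Z=X^{(3-\sigma)/2-\delta_0}$ satisfies $Z^{k_2-1}\ge X^{5/2}$. We take $\eta$ small compared with $\delta_0$.

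Replace each Bessel function $J(t)$ by $J^\flat(t)=J(t)w_0(Zt)$, where $w_0$ is smooth, vanishes on $[0,1]$ and equals 1 on $[2,\infty)$. The remaining terms have
\begin{equation}\label{range}
|c|,\,|c'|,\,|a|\ll X^{1-\delta_0},\qquad b\ll X^{1/2-\delta_0}.
\end{equation}
The count that gave \eqref{trivial}, with $J_{k-1}(t)\ll t^{k-1}$, shows that the error is $O(XZ^{1-k_2})=O(X^{-3/2})$. We also split $N=\ell n_1n_2$ smoothly into dyadic ranges.

\emph{The terms with $b=0$.} Here $c$ is a positive integer, and $S(c)\mathbf 1_{D\in\Omega}$ has period $qc$ in $D$. Put $y=\sqrt{N/X}/c$. The smooth weight varies in $D$ on the scale $X^{1-\eps}/(1+y)$, which exceeds $qc$ by a power of $X$. So Poisson summation leaves only the mean value of $S(c)\mathbf 1_{D\in\Omega}$ times the integral of the weight.

Put $h=qc$, and fix the parts $h_1,h_2$ of $n_1,n_2$ composed of primes dividing $h$. There are $O(X^\eps)$ choices. By \eqref{sym}, the mean value depends only on the square class of $n_1n_2/(h_1h_2)$ modulo $h$. It is therefore a combination of $O(X^\eps)$ real characters. By \eqref{weil} the coefficients are $\ll q^{O(1)}X^\eps c\,(h_1h_2)^{1/2}$.

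The integral, divided by $X$, is $X^{-1/2}c^{-2}H_0(y)$ with $y^jH_0^{(j)}\ll\ell(1+y)^{j-1}$. On a dyadic range the Mellin transform of $H_0$ has $L^1$ norm $O(\ell)$ and is negligible beyond height $X^{O(1)}$. Mellin inversion and summation over $c$ give $\nu_1$.

\emph{The terms with $b\ge1$.} Fix $b$ and $m$, and sum over $a$ in place of $D$. Put
\[
x_1=\frac{4\pi\sqrt N}{c\sqrt D},\qquad x_2=\frac{4\pi\sqrt N}{c'\sqrt D},\qquad
x=\frac{4\pi b\sqrt N}m,\qquad z=\frac{4\pi\sqrt N}{bX}.
\]
Direct calculation gives
\[
x_2-x_1=x,\qquad\frac DX=z\Big(\frac1{x_1}-\frac1{x_2}\Big),\qquad
\frac{dx_1}{da}=-\frac{8\pi\sqrt N}{b^2D^{3/2}},\qquad\frac{dD}{da}=\frac{2a}{b^2}.
\]
By \eqref{range} and the definition of $Z$, the smooth weight varies in $a$ on a scale of at least $b^2X^{\delta_0-\eps}$. This exceeds the period in Lemma \ref{local} by a power of $X$, so Poisson summation again leaves only the mean value.

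In the integral we change variables from $a$ to $x_1$. These terms then equal, up to a negligible error,
\begin{equation}\label{cell}
\pm\frac{\pi\ell}{2\sqrt N}\sum_{b\ge1}\sum_{m\ne0}\frac{b^2\prod_p\bar S_p}{|m|}\,H(x,z).
\end{equation}
Here $\Psi_1(t)=t\Psi(t)$ and
\[
H(x,z)=\int_{\mathbb R}\Psi_1\Big(\frac z{t}-\frac z{t+x}\Big)J^\flat_{k_1-1}(|t|)\,J^\flat_{k_2-1}(|t+x|)\,dt .
\]

We claim that $H=\sum_\pm e^{\pm ix}H_\pm$ with
\begin{equation}\label{Hbound}
(x\partial_x)^i(z\partial_z)^jH_\pm\ll X^{(i+j)\eps}\min(z^{1/2},z^3)\min(|x|^{1/2},|x|^{-1/2}).
\end{equation}
By a smooth partition and symmetry we may assume that $|t|\ll|t+x|$. On the support we then have
\[
|t|\ll z,\qquad|t+x|\asymp|t|+|x|,\qquad|t(t+x)|\asymp z|x|.
\]
In particular $x$ and $z$ determine $|t|$ up to a bounded factor. Write the second Bessel function as $\sum_\pm e^{\pm i(t+x)}\mathcal W_\pm(|t+x|)$, where $y^j\mathcal W_\pm^{(j)}(y)\ll\min(y^{1/2},y^{-1/2})$. The first is $\ll\min(|t|^{-1/2},|t|^2)$ and does not involve $x$ or $z$. Differentiating under the integral and estimating trivially gives \eqref{Hbound}.

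Now fix $b$ and the sign of $m$. Put $h=qb$ and write $n_i=h_in_i'$ with $h_i\mid h^\infty$ and $(n_i',h)=1$. Fix $h_1$ and $h_2$. Fix also the set $P_3$ of primes in case (iii) of Lemma \ref{local}, the valuation of $m$ at each of them, and the set $P_2$ of primes in case (ii). There are $O(X^\eps)$ choices in all.

Let $b_3$ and $m_3$ be the $P_3$-parts of $b$ and $m$, and put $b_2=b/b_3$. Set
\[
q_1=\prod_{p\in P_3}p^\rho,\qquad q_2=\prod_{p\in P_2}p^{\beta+\tau}.
\]
Then $|m|=m_3b_2q_2C$, where $C$ runs over all positive integers prime to $q_1$. Insert the expansions of Lemma \ref{local}. The primes in $P_3$ give a character $\chi_1(C)$. The other primes together give
\[
\sideset{}{^*}\sum_{u\ (q_2C)}\chi_2(u)\,e\Big(\pm\frac{b_3\overline{m_3}\,(n_1u+\ell n_2\bar u)}{q_2C}\Big).
\]
There are also characters of $n_1'$ and $n_2'$, which only twist $\pi$ and $\pi'$ below.

Let $u_2$ be the $P_2$-part of $h_2$, and define $u_1$ by
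\[
u_1u_2=q_1\ell h_1h_2b_3^2/m_3^2 .
\]
This $u_1$ is an integer because $\omega\ge0$. After rescaling $u$ by a unit, the sum above is the inner sum of Lemma \ref{kuz} at $n_1',n_2'$. Moreover
\[
|x|=\frac{4\pi\sqrt{u_1u_2n_1'n_2'}}{q_2C\sqrt{q_1}},\qquad
\frac{b^2}{|m|}=\frac{b_3^2\sqrt{q_1}}{m_3}\cdot b_2\cdot\frac1{q_2C\sqrt{q_1}} .
\]

Split $|x|$ dyadically, separate $N$ from $z$ by Mellin inversion, and apply Lemma \ref{kuz}. Each prime in $P_3$ costs the quantity bounded in Lemma \ref{local}(iii). Each prime in $P_2$ costs $O(p^{\beta+v(n_1n_2)/6})$. The factor $(h_1h_2)^{1/2}$ is part of the elementary sequence. So this value of $b$ contributes mass
\[
\ll q^{O(1)}X^\eps N^{-1/2}\,b\,b_*^{1/2}\min\big((B/b)^{1/2},(B/b)^3\big),
\]
where $B=\sqrt N/X$ and $b_*$ is the square-full part of $b$. Since $\sum_{b\le y}b_*^{1/2}\ll y^{1+\eps}$, the sum over $b$ is
\[
\ll q^{O(1)}X^\eps N^{-1/2}B^2\ll q^{O(1)}X^{\sigma/2-2+\eps}.\qedhere
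\]
\end{proof}

\section{Arbitrary support}

\begin{proof}[Proof of Theorem \ref{general}]
We may decrease $\kappa$. So assume $\kappa<1$, and also $r\kappa<\sigma$ for the last assertion.

We first record some properties of $\cR_D$. Let $T_J$ be $\Delta(s^2)$ times the term of \eqref{R} indexed by $J$. In the region $|\Re s_i|<1/20$, $\Re w_j>0$, its only poles are simple ones at $s_i=0$, since $\Delta(s^2)$ cancels the others. These poles cancel in pairs in $\sum_JT_J$. After multiplication by $\prod\cX_D(s_i)^{-1/2}$, the sum is antisymmetric and even in each $s_i$. It is therefore divisible by $\Delta(s^2)$.

Thus $\cR_D$ is holomorphic in this region, and in each $s_i$ it satisfies the same functional equation as $\cQ_f$. Cauchy's formula on circles of radius $\asymp1/\cL$ gives
\begin{equation}\label{Rbound}
\cR_D\ll(\cL+|s|+|w|)^{O(1)}
\end{equation}
for $-1/\cL\le\Re s_i\le1/50$ and $1/\cL\le\Re w_j\le1/50$.

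Next we divide $\tilde V$ by $\Delta(s^2)$. Let $\mathbf v$ run over the vectors $e_i\pm e_j$ with $i<j$, and put
\[
U_0(x,y)=\int_{[0,\infty)^{r(r-1)}}V\Big(x+\sum_{\mathbf v}t_{\mathbf v}\mathbf v,\ y\Big)\,dt .
\]
These vectors lie in an open half-space, so $U_0$ is smooth, and $\prod_{\mathbf v}(-\partial_{\mathbf v})U_0=V$. Each $\mathbf v$ has a non-negative coordinate sum, so the length of $U_0$ is at most that of $V$.

Multiply $U_0$ by a smooth cutoff in each coordinate, equal to 1 on $[-1,\infty)$ and to 0 on $(-\infty,-2]$. The result $U$ has compact support. The difference $V-\prod(-\partial_{\mathbf v})U$ is a sum of test functions, each supported where one specified coordinate is at most $-\frac12$. Such a function pairs to zero with the Dirichlet series $\cQ_f$. It pairs to $O(X^{-\delta})$ with $\cR_D$, as we see by moving the corresponding contour to $1/50$. Hence, for both $\cQ=\cQ_f$ and $\cQ=\cR_D$,
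\[
[\cQ,V]=\cL^{r(r-1)}[\Delta(s^2)\cQ,U]+O(X^{-\delta}).
\]

Write $U=\sum_IU^I$, where on the support of $U^I$ we have $x_i\ge\frac12$ for $i\in I$ and $x_i\le\kappa$ for $i\notin I$. Let $U_I$ be $U^I$ with $x_i$ replaced by $1-x_i$ for $i\in I$. Then $U_I$ is $\kappa$-short and no longer than $V$. If $r'=0$, its length is also at most $r\kappa$. In either case of the theorem, \eqref{H} applies to $U_I$.

For $i\in I$, move $s_i$ to real part $-1/\cL$, replace $s_i$ by $-s_i$, and apply the functional equation. The factor $\Delta(s^2)$ is unchanged, so for both choices of $\cQ$,
\begin{equation}\label{fold}
[\cQ,V]=\cL^{r(r-1)}\sum_I[G_{D,I}\,\cQ,U_I]+O(X^{-\delta}).
\end{equation}

Take $\cQ=\cR_D$ in \eqref{fold}, and consider a term $T_J$ with $J\ne\emptyset$. For one $i\in J$, move $s_i$ to real part $1/50$. No pole is crossed. There $\cX_D(s_i)$ has size $X^{-1/50}$, up to polynomial growth in $s_i$, while $\tilde U_I$ gains at most $X^{\kappa/50}$. So this term is $O(X^{-\delta})$.

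We may therefore replace $\cR_D$ by $Y_D$ on the right of \eqref{fold}. Subtracting this from \eqref{fold} for $\cQ_f$, and using \eqref{H}, proves the theorem.
\end{proof}

\section{Support $\sum|u_j|<3$}

\begin{proof}[Proof of Theorem \ref{ratios}]
We verify \eqref{H} for lengths below $\sigma_k$, with $\kappa=\frac12+\frac14(3-\sigma_k)$. Let $U$ be $\kappa$-short, of length at most $\sigma_0$, where $0<\sigma_0<\sigma<\sigma_k$. Let $\eta>0$ be small, and put $T=X^{\eta^2}$ and $E=X^{\eta/4}$.

\emph{Reduction to the Petersson formula.} Let $E_{p,d}$ be the part of the Euler factor of $\cQ_f$ that is homogeneous of degree $d$ in the variables $p^{-1/2-s_i}$ and $p^{-1/2-w_j}$. Put $E_p^\circ=1+E_{p,1}+E_{p,2}$. The coefficients of $L(s,f)$ at $p$ and $p^2$ are $\lambda_f(p)$ and $\lambda_f(p^2)+1$. Hence
\[
E_{p,1}=\lambda_f(p)\Big(\sum_ip^{-1/2-s_i}-\sum_jp^{-1/2-w_j}\Big),
\]
and $E_{p,2}$ is a combination of $1$, $\lambda_f(p^2)$ and $\lambda_f(p)\lambda_f(p)$ with coefficients independent of $D$. We have
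\[
\cQ_f=\sum_{t\text{ cube-full}}\ \prod_{p^d\|t}E_{p,d}\ \prod_{p\nmid t}E_p^\circ .
\]
On real part $\eps$ the first product is $O(t^{-1/2+\eps})$, by \eqref{roots}. By GRH the second is $\ll(tX(1+|s|+|w|))^\eps$. So the terms with $t>T$ contribute $O(X^\eps T^{-1/7})$ to \eqref{H}. The same holds for their expected values, which make up the corresponding part of $Y_D$.

Fix $t\le T$, and fix whether each $p\mid t$ is split, inert or ramified. We claim that $E_{p,d}$ is a combination of products $\lambda_f(p^a)\lambda_f(p^b)$ with $a+b\le d$, possibly multiplied by $\eta_f(p)$ when $p\mid D$.

Let $\chi_a$ be the character of $SU(2)$ of dimension $a+1$. In the three cases of \eqref{roots}, $\lambda_f(p^a)$ equals $\chi_a(\alpha)\chi_a(\beta)$, $\chi_a(\alpha)$ or $\eta^a\chi_{2a}(\alpha)$. For inert and ramified $p$ the claim follows from the Clebsch--Gordan rule. For split $p$ and $a\ge b$, that rule gives
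\[
\lambda_f(p^a)\lambda_f(p^b)=\sum_{i,j\in\{a-b,\,a-b+2,\,\dots,\,a+b\}}\chi_i(\alpha)\chi_j(\beta).
\]
By triangularity these products span the functions $\chi_i(\alpha)\chi_j(\beta)+\chi_j(\alpha)\chi_i(\beta)$ with $i\equiv j\pmod2$ and $i,j\le d$. This proves the claim.

So the part of $\cQ_f$ with $t\le T$ is a sum of $T^{O(1)}$ series
\[
M(s,w)\,\eta_f(\ell)\lambda_f(t_1)\lambda_f(t_2)\prod_{p\nmid t}E_p^\circ
=\sum_{n_1,n_2}b(n_1,n_2;s,w)\,\eta_f(\ell)\lambda_f(n_1)\lambda_f(n_2).
\]
Here $\ell\mid t$ and $t_1t_2\mid t$, and $M$ is a Dirichlet polynomial that is $\ll T^{O(1)}$ for non-negative real parts. At $p\nmid t$, the $p$-part of $(n_1,n_2)$ is one of $(1,1)$, $(p,1)$, $(p^2,1)$ and $(p,p)$. For any sequence $\xi$ of polynomial growth put
\[
\cT_\xi=\sum_{n_1,n_2}b(n_1,n_2;s,w)\,\xi(n_1,n_2).
\]
Brackets involving $\cT_\xi$ are taken on contours far to the right.

The first term in Theorem \ref{petersson} is exactly the expected value of $\eta(\ell)\lambda(n_1)\lambda(n_2)$ in the model defining $Y_D$. It therefore cancels $Y_D$ in \eqref{H}, up to a negligible error from \eqref{trivial}. It remains to bound
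\begin{equation}\label{goal}
\frac1X\sum_D\mu^2(D)\Psi\Big(\frac DX\Big)\big[G_{D,I}\,\cT_{\cK_D^\ell},U\big],
\end{equation}
where $D\equiv5\pmod 8$ satisfies the chosen conditions at the primes dividing $t$.

\emph{Elementary sequences.} If $\xi$ is elementary, then $\cT_\xi$ is an Euler product. The primes dividing $t$ contribute $T^{O(1)}$. Each other prime dividing $h$ contributes $O(1)$, since the size of the coefficient offsets the factor $(h_1h_2)^{1/2}$. At each remaining prime we get the Euler factor of $\prod L(\frac12+s_i,\pi)/\prod L(\frac12+w_j,\pi)$, multiplied by
\[
1+O\big((1+|\lambda_\pi(p)|^2+|\lambda_{\pi'}(p)|^2)p^{-1-2\eps}\big).
\]
The product of these last factors is $O(X^\eps)$. This follows from the Rankin--Selberg bound on $GL(1)$ and $GL(2)$, and from \eqref{roots} for Asai $L$-functions. If $L(s,\pi)$ has at most $j$ poles, Lemma \ref{polar} now gives
\begin{equation}\label{elem}
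[G_{D,I}\,\cT_\xi,U]\ll T^{O(1)}X^{j\kappa/2+\eps}.
\end{equation}

\emph{Large square factors.} In \eqref{goal} write $\mu^2(D)=\sum_{e^2\mid D}\mu(e)$, where necessarily $(e,2t)=1$. We bound the terms with $e>E$ one discriminant at a time.

Let $D=D_0e_0^2$ with $D_0$ square-free, and take $h=te_0$. Only $h_1,h_2$ dividing $te_0^2$ occur, so $h_i\le X^2$. By \eqref{trivial} and the Cauchy--Schwarz inequality,
\[
\sum_f|a_f(h_1)a_{f|W_\ell}(h_2)|\ll(h_1h_2)^{1/2}.
\]
So the spectral side of Theorem \ref{petersson} is a combination of elementary sequences with total mass $O(X^\eps)$. They are attached to entire Asai $L$-functions, so \eqref{elem} applies with $j=0$. The diagonal term gives a series that converges absolutely on real part $\eps$, and it obeys the same bound. Thus the terms with $e>E$ contribute $O(T^{O(1)}X^\eps/E)$ to \eqref{goal}.

\emph{Small square factors.} For $e\le E$, the conditions on $D$ define a set $\Omega$ with $q\le8T^2E^2\le X^\eta$.

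The function $G_{D,I}$ depends on $D$ only through $(D/X)^z$, where $z=\sum_{i\in I}s_i$. On the support of $\Psi$ we have
\[
(D/X)^z=\int(D/X)^{iu}\,\Theta(z-iu)\,du,
\]
with $\Theta$ entire and rapidly decreasing in vertical strips. Only $|u|\le X^\eps$ matters. We absorb $(D/X)^{iu}$ into $\Psi$ and $\Theta$ into $G_{D,I}$, which does not affect \eqref{elem}.

The bracket is now $\sum B(n_1,n_2)\cK_D^\ell(n_1,n_2)$, with $B$ independent of $D$. Moving all contours far to the right shows that the terms with $n_1n_2>X^{\sigma_0+\eps}$ are negligible. Taking them on real part $\frac12+\eps$ shows that $\sum|B|\ll T^{O(1)}X^{\sigma_0/2+\eps}$.

For small $\eta$ we may therefore truncate to $\ell n_1n_2\le X^\sigma$, apply Lemma \ref{recip}, and remove the truncation again for each $\xi$. An $L$-function on $GL(j)$ has at most $j$ poles. So by \eqref{elem} the terms with $e\le E$ contribute
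\[
\ll(TE)^{O(1)}X^\eps\big(X^{-1/2+\kappa/2}+X^{\sigma/2-2+\kappa}+X^{(\sigma_0-3)/2}\big).
\]
By the choice of $\kappa$, all three exponents are negative and independent of $\eta$. Choosing $\eta$ small, and then $\eps$ smaller, makes every error $O(X^{-\delta})$. This proves \eqref{H}, and Theorem \ref{general} completes the proof.
\end{proof}

\section{Densities and moments}

\begin{proof}[Proof of Theorem \ref{density}]
Write $-L'/L(s,f)=\sum\Lambda_f(m)m^{-s}$. The explicit formula gives
\begin{equation}\label{explicit}
\sum_{\gamma_f}\phi\Big(\frac{\gamma_f\cL}{2\pi}\Big)=\hat\phi(0)-2P_f(\phi)+O\Big(\frac1\cL\Big),
\end{equation}
where
\[
P_f(\phi)=\frac1\cL\sum_m\frac{\Lambda_f(m)}{\sqrt m}\hat\phi\Big(\frac{\log m}\cL\Big).
\]
Now $\Lambda_f$ is the convolution of the coefficients of $-L'$ and $1/L$. So with $r=r'=n$,
\begin{equation}\label{PV}
\prod_{i=1}^nP_f(\phi_i)=[\cQ_f,V],\qquad V(x,y)=\prod_{i=1}^nx_i\,\hat\phi_i(x_i+y_i),
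\end{equation}
where $V$ is cut off smoothly at negative coordinates. Its length is less than $\sigma_k$. By Theorem \ref{ratios} we may replace $\cQ_f$ by $\cR_D$ on average.

In $[\cR_D,V]$ scale the variables by $1/\cL$, and use the contours $\Re s_i=i$ and $\Re w_j=1$. There are equally many zeta factors in the numerator and denominator of \eqref{Y}. By dominated convergence, $[\cR_D,V]$ tends, uniformly in $D$, to
\begin{equation}\label{limit}
\frac1{(2\pi i)^{2n}}\int\tilde V(s,w)\sum_J
\frac{e^{-\sum_{i\in J}s_i}\prod_{i,j}(s^J_i+w_j)}{\prod_{i\le j}(s^J_i+s^J_j)\prod_{i<j}(w_i+w_j)}\,ds\,dw .
\end{equation}

For $A\in USp(2N)$, replace $L(\frac12+s,f)$ by $\det(1-Ae^{-s})$ and $\cL$ by $2N$. By Poisson summation, \eqref{explicit} then holds with no error, and \eqref{PV} holds with the same $V$. For $N\ge n$, the ratios theorem \cite{CFZ,CFS} says that the Haar average of the ratio is \eqref{R}, with $\cX_D(s)=e^{-2Ns}$, $A_D=1$, and $(1-e^{-u})^{-1}$ in place of $\zeta(1+u)$. So the random matrix limit is also \eqref{limit}. The same argument applies to every subset of the $\phi_i$.

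It remains to remove the terms $O(1/\cL)$ in \eqref{explicit}. Each $|\phi_i|$ is majorised by an even Schwartz function with arbitrarily small Fourier support. Since the $\gamma_f$ are real, induction on $n$ shows that any product of fewer than $n$ of the sums over zeros has bounded mean absolute value. So these terms contribute $O(1/\cL)$.

For the last assertion take $n=1$ and approximate $\phi(x)=(\sin(\pi\sigma x)/\pi\sigma x)^2$, where $1<\sigma<\sigma_k$, by non-negative Schwartz functions. The symplectic one-level density of $\phi$ is
\[
\hat\phi(0)-\frac12\int_{-1}^1\hat\phi(u)\,du=\frac1{2\sigma^2}.
\]
A central zero has even order, so the proportion of forms that have one is at most $1/(4\sigma^2)+o(1)$. Now let $\sigma\to\sigma_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
For $k_2\ge12$ we have $5<2\sigma_k$. So the last assertion of Theorem \ref{general} applies to $V(x)=\prod v(x_i)$, where $v\in C_c^\infty(\mathbb R)$ equals 1 on $[-1,2]$.

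Write $v'=v_--v_+$, where $v_-$ is supported in $x\le-1$, $v_+$ is supported in $x\ge2$, and both have integral 1. Then $\tilde v(s)=(\tilde v_+(s)-\tilde v_-(s))/s$.

Let $\cQ$ be $\cQ_f$ or $\cR_D$, and treat one variable at a time. Move the term with $\tilde v_-$ to $\Re s_i=1/50$ and the term with $\tilde v_+$ to $\Re s_i=-1/50$. By the functional equation, together with GRH or \eqref{Rbound}, both shifted integrals are $O(X^{-\delta})$. Only the residue at $s_i=0$ remains. Hence $[\cQ,V]=\cQ(0,\dots,0)+O(X^{-\delta})$ in both cases, and the theorem follows.
\end{proof}

\end{document}
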